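\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\tA}{\widetilde{\mathscr A}}
\newcommand{\tM}{\widetilde M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Neg}{Neg}

\title{A perfect Morse function for toric arrangements\\
and a minimal presentation of their fundamental group}
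\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every toric arrangement is ambient isotopic to an explicit
complexified one, so that the Salvetti complex of d'Antonio and Delucchi
\cite{dD12} models all toric arrangements. We then construct a perfect,
strictly plurisubharmonic Morse function on the complement of any toric
arrangement. The same construction proves minimality for arrangements over
every noncompact connected abelian Lie group.

Finally, we give a presentation of the fundamental group of a toric
arrangement which is indexed by layers and has the least possible number of
generators and of relations. This answers the question that closes \cite{dD12}.
\end{abstract}

\section*{Introduction}

A \emph{toric arrangement} consists of finitely many level sets
$\{\chi=a\}$ of characters of a complex torus $(\C^*)^n$. One would like to
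read the topology of its complement from the \emph{layers}, the connected
components of the intersections of these level sets. For the Betti numbers
this was achieved by Looijenga \cite{Loo} and by De Concini and Procesi
\cite{DP}.

A cell complex with the homotopy type of the complement was found by Moci and
Settepanella \cite{MS} for thick arrangements. D'Antonio and Delucchi
\cite{dD12} extended it to all \emph{complexified} arrangements, those whose
constants $a$ have modulus one. They deduced a presentation of the fundamental
group indexed by the faces of a decomposition of the compact torus, and asked
for one indexed by layers.

In \cite{dD15} the same authors proved that the complement of a complexified
toric arrangement is \emph{minimal}: it is homotopy equivalent to a CW complex
whose number of $k$-cells is the Betti number $b_k$, for every $k$. For
hyperplane arrangements minimality needs no reality assumption, by Dimca and
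Papadima \cite{DiP} and Randell \cite{Ran02}. For general toric arrangements
the cohomology is well understood and is torsion free \cite{CD,CDDMP}. However,
the only extension of minimality that we know of is due to Saini \cite{Sai},
who assumes the characters to be linearly independent and points out that no
non-minimal example is known.

Replacing $\C^*$ by a connected abelian Lie group $G$ leads to \emph{abelian
arrangements}. For noncompact $G$, their homology was computed by Liu, Tran
and Yoshinaga \cite{LTY} and their cohomology ring by Bazzocchi, Pagaria and
Pismataro \cite{BPP}; see also \cite{BR}. These results concern homology, and
do not by themselves give minimality of a space that is not simply connected.

\medskip
Our first main result removes the word ``complexified'' from the theorems of
\cite{dD12} and \cite{dD15}. For all but countably many real numbers $s$,
replacing every constant $a$ by $a|a|^{is-1}$ changes the arrangement only by
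an isotopy of the ambient torus.

The second main result goes beyond \cite{dD15} even for complexified
arrangements, and its proof does not use that paper. For every noncompact $G$
we write down a Morse--Bott function on the complement whose critical
manifolds are copies of the compact parts of the layers, and we prove that it
is perfect. Hence the complement is not only minimal, but \emph{diffeomorphic}
to the interior of a handlebody with $b_k$ handles of index $k$. For toric
arrangements the function is strictly plurisubharmonic, so this is a Stein
handle decomposition. Minimality fails for every compact $G$ of dimension at
least two, so the hypothesis on $G$ is sharp.

The third main result answers the question of d'Antonio and Delucchi. We
present the fundamental group of any toric arrangement with $n$ generators for
the torus and one for each layer of codimension one. The relations are
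commutators attached to the layers of codimension at most two. No presentation
of this group has fewer generators or fewer relations.

Several ideas come from earlier work. Sorting chambers by their nearest point
to a generic base point is the method of Lofano and Paolini \cite{LP} for
hyperplane arrangements. That a logarithmic potential has one critical point
in each suitable chamber is familiar from Varchenko \cite{Var}. Chambers are
used to build (co)homology classes in \cite{IY} and \cite{BPP}. Our critical
tori are smooth counterparts of the strata of \cite{dD15}.

\medskip
Section \ref{sec:back} collects what we need about hyperplane arrangements and
Morse theory, and Section \ref{sec:toric} fixes the notation for toric and
abelian arrangements. The isotopy is constructed in Section \ref{sec:sal}
(Theorem \ref{thm:A}) and the Morse function in Section \ref{sec:morse}
(Theorem \ref{thm:B}). Section \ref{sec:fg} treats the fundamental group and
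ends with the presentation (Theorem \ref{thm:C}).

\section{Background}\label{sec:back}

\subsection{Arrangements of hyperplanes}

Let $\B$ be a locally finite arrangement of affine hyperplanes in a Euclidean
vector space $V$. Its \emph{flats} are the nonempty intersections of its
members, including $V$. We write $X^0$ for the linear subspace parallel to a
flat $X$. The arrangement cuts $V$ into relatively open \emph{faces}; those of
codimension $0$ and $1$ are the \emph{chambers} and the \emph{facets}. Writing
$\theta$ for the real part and $x$ for the imaginary part, the complement of
the complexification of $\B$ is
\[
 M(\B)=\Big\{(x,\theta)\in V\times V\Big\}\setminus\bigcup_{h\in\B}h^0\times h .
\]

\begin{prop}[Salvetti \cite{Sal}]\label{prop:sal}
The space $M(\B)$ deformation retracts onto a regular CW complex with one cell
for each pair $(F,D)$, where $F$ is a face of $\B$ and $D$ is a chamber of the
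linear arrangement $\{h^0: h\supseteq F\}$. This cell is a copy of the cell
dual to $F$ and has its barycenter in $D\times F$. Its faces are the cells
$(F',D')$ with $F\subseteq\overline{F'}$ and $D\subseteq D'$.
\end{prop}

In particular, if $x$ lies on no $h^0$, the cells $(F,D)$ with $x\in D$ form a
subcomplex $\mathcal S_x$. It is isomorphic to the dual complex of $\B$, hence
contractible, and it contains all vertices.

Now let $\B$ be finite. Given $x_0\in V$ and a flat $X$, let $p_X$ be the
orthogonal projection of $x_0$ on $X$, and put $d_X=|p_X-x_0|$.

\begin{defi}
The point $x_0$ is \emph{generic} if the numbers $d_X$ are pairwise distinct.
Let $\B'\subseteq\B$ be a subarrangement with nonempty intersection $X$. A
chamber $D$ of $\B'$ is \emph{far} if $p_X$ is the point of $\overline D$
nearest to $x_0$.
\end{defi}

Generic points exist, because the $d_X^2$ are distinct polynomials in $x_0$.
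The following facts are known (compare \cite{GZ,LP}); we include the short
proof.

\begin{lemma}\label{lem:far}
Let $x_0$ be generic and let $X$ be a flat.
\begin{enumerate}[(i)]
\item A hyperplane of $\B$ contains $p_X$ only if it contains $X$. If
$Y\supsetneq X$ is a flat, then $d_Y<d_X$, and the orthogonal projection of
$p_X-x_0$ on $Y^0$ is $p_X-p_Y\ne0$.
\item Let $\B'\subseteq\B$ have intersection $X$, and let $D$ be a chamber of
$\B'$. The point of $\overline D$ nearest to $x_0$ is $p_Y$ for some flat $Y$
of $\B'$. Moreover, $D$ is far if and only if the affine function
$\ell_X(x)=\langle p_X-x_0,\,x-p_X\rangle$ is nonnegative on $D$.
\item The number of far chambers of $\B'$ is $|\mu(V,X)|$, where $\mu$ is the
M\"obius function of the poset of flats of $\B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p_X\in h$ then $d_{X\cap h}=d_X$, so $X\cap h=X$. The rest follows
from the orthogonal decomposition $p_X-x_0=(p_X-p_Y)+(p_Y-x_0)$ and from
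$d_X\neq d_Y$.

(ii) The nearest point lies in a face, which is open in some flat $Y$. So it
is a local minimum of the distance from $x_0$ on $Y$, and equals $p_Y$. The
second assertion is the first order criterion for the nearest point of a
convex set.

(iii) We may assume $X\ne V$. The function $\ell_X$ vanishes on $X$ and, by
(i), is nonconstant on every other flat of $\B'$. So the poset of flats of the
arrangement induced on $\{\ell_X=-1\}$ is that of $\B'$ with $X$ removed. The
chambers of $\B'$ are cones with apex $p_X$, so by (ii) those meeting
$\{\ell_X=-1\}$ are exactly those that are not far. By Zaslavsky's theorem
\cite{Zas}, an arrangement has $\sum_Y|\mu(V,Y)|$ chambers. Apply this to both
arrangements and subtract.
\end{proof}

\subsection{Morse--Bott functions}

A smooth function $f$ on a manifold $M$ is \emph{exhausting} if it is proper
and bounded below. It is \emph{Morse--Bott} if its critical set is a disjoint
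union of connected submanifolds $Z$, along each of which the kernel of the
Hessian is $TZ$. Given a Riemannian metric, the negative eigenspaces of the
Hessian form the \emph{negative bundle} of $Z$, whose rank is the \emph{index}
of $Z$. We use two standard facts.

\begin{prop}[see \cite{Bott,BH}]\label{prop:MB}
Let $f$ be an exhausting Morse--Bott function with compact critical set.
\begin{enumerate}[(i)]
\item Let $e$ be the only critical value in $[r,r']$, where $r<e<r'$ and $r$ is
close to $e$. Then $\{f\le r'\}$ deformation retracts onto the union of
$\{f\le r\}$ and of disjoint embedded disc bundles $E_Z$, attached along their
boundaries, one for each critical manifold $Z$ at level $e$. Along $Z$, the
fibres of $E_Z$ are tangent to the negative bundle.
\item Choose a Morse function $f_Z$ on each $Z$. Then $f$ has compactly
supported, arbitrarily $C^2$-small perturbations that are Morse functions and
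whose critical points are those of the $f_Z$. The index of such a point is its
index for $f_Z$ plus the index of $Z$.
\end{enumerate}
\end{prop}

We call an exhausting Morse function \emph{perfect} if it has exactly $b_k(M)$
critical points of index $k$, for every $k$. Homology and cohomology have
integer coefficients unless others are indicated.

\section{Toric and abelian arrangements}\label{sec:toric}

Let $\Lambda$ be a lattice of rank $n$, and put $N=\Hom(\Lambda,\Z)$ and
$V=\Hom(\Lambda,\R)$. Let $G=\R^l\times(\R/\Z)^q$ be a connected abelian Lie
group of dimension $g=l+q\ge2$. The ambient space is
\[
 T=\Hom(\Lambda,G)=V^l\times(V/N)^q\cong G^n .
\]
An element $\chi\in\Lambda$ defines a homomorphism $T\to G$, a linear form on
$V$, and so on. We denote all these maps by $\chi$.

\begin{defi}
A \emph{$G$-arrangement} is a finite set $\A$ of subsets of $T$ of the form
\[
 H=\{t\in T:\chi_H(t)=a_H\},\qquad \chi_H\in\Lambda\setminus\{0\},\quad a_H\in G.
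\]
Its \emph{complement} is $M(\A)=T\setminus\bigcup_{H\in\A}H$. It is
\emph{essential} if the $\chi_H$ span a sublattice of rank $n$. A \emph{toric
arrangement} is a $\C^*$-arrangement, and it is \emph{complexified} if
$|a_H|=1$ for all $H$.
\end{defi}

We identify $\R\times\R/\Z$ with $\C^*$ by
$(u,\varphi)\mapsto e^{2\pi(u+i\varphi)}$.

\begin{assu}
Every $\chi_H$ is a primitive vector of $\Lambda$.
\end{assu}

This amounts to replacing each $H$ by its connected components, and does not
change the complement.

\subsection{Layers}\label{ss:layers}

A \emph{layer} is a connected component $L$ of a nonempty intersection of
members of $\A$; we count $T$ as a layer. Put $\A_L=\{H\in\A:H\supseteq L\}$
and let $\rk L$ be the rank of $\{\chi_H:H\in\A_L\}$. The projection $L^c$ of
$L$ to $(V/N)^q$ is a translate of a subtorus of dimension $q(n-\rk L)$.

Suppose that $G$ is noncompact, that is, $l\ge1$. Let $r_H\in\R$ be the first
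coordinate of $a_H$. Projection to the first factor $V$ of $T$ sends $H$ to the
hyperplane
\[
 h_H=\{x\in V:\chi_H(x)=r_H\}.
\]
These hyperplanes form a finite arrangement $\A_\R$. A layer $L$ projects onto
a flat $X_L$ of $\A_\R$ of codimension $\rk L$, which is the intersection of
the subarrangement
\[
 \A[L]=\{h_H:H\in\A_L\}.
\]
By primitivity, distinct members of $\A_L$ give distinct hyperplanes. We write
$\mu(L)$ for $|\mu(V,X_L)|$, computed in the poset of flats of $\A[L]$; this
poset is isomorphic to the poset of layers containing $L$. Thus $\mu(L)=1$ if
$\rk L\le1$, and $\mu(L)=|\A_L|-1$ if $\rk L=2$.

\subsection{Covering spaces}\label{ss:cover}

Let $\A$ be a complexified toric arrangement. Then $T=V\times V/N$,
$h_H=\ker\chi_H$ and $H=h_H\times H^c$. The preimages of the $H^c$ in $V$ form
an $N$-periodic hyperplane arrangement $\tA$, and $\tM=M(\tA)$ is a covering
space of $M(\A)$ with deck group $N$.

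Each hyperplane of $\tA$, and each facet on it, lies \emph{over} exactly one
$H\in\A$. Each face $P$ of codimension two lies over exactly one layer $L$ of
rank two, and the hyperplanes through $P$ correspond bijectively to the members
of $\A_L$. The group $N$ acts transitively on the flats lying over a given
layer.

For essential $\A$, the \emph{Salvetti category} $\zeta(\A)$ of \cite{dD12} is
the quotient by $N$ of the poset of cells of the complex that Proposition
\ref{prop:sal} associates with $\tA$.

\begin{prop}[d'Antonio--Delucchi \cite{dD12}]\label{prop:dD}
If $\A$ is an essential complexified toric arrangement, the nerve of
$\zeta(\A)$ embeds in $M(\A)$ as a deformation retract.
\end{prop}

\section{A Salvetti complex for every toric arrangement}\label{sec:sal}

\begin{defi}
Given a toric arrangement $\A$ and $s\in\R$, let $\A^s$ be the complexified
arrangement with members
\[
 H^s=\{t\in T:\chi_H(t)=a_H|a_H|^{is-1}\},\qquad H\in\A .
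\]
\end{defi}

\begin{thm}\label{thm:A}
Let $\A$ be any toric arrangement. For all but countably many $s\in\R$ there is
a diffeomorphism of $T$, isotopic to the identity, that maps $H$ onto $H^s$ for
every $H\in\A$. For such $s$, if $\A$ is essential, the nerve of $\zeta(\A^s)$
embeds in $M(\A)$ as a deformation retract.
\end{thm}

\begin{rem}
If $\A$ is complexified then $\A^s=\A$. Essentiality is harmless, since every
complement is the product of an essential one and a complex torus.
\end{rem}

\begin{rem}
Following Randell \cite{Ran89}, Pagaria \cite[Theorem 8.9]{Pag} showed that
deformations with constant poset of layers preserve the diffeomorphism type of
the complement. The point of Theorem \ref{thm:A} is that a complexified
arrangement can always be reached. Our argument does not use his theorem.
\end{rem}

We prove a more general statement, which we will need again in Section
\ref{sec:morse}.

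\begin{lemma}\label{lem:straight}
Let $G=G'\times\R^k$ and let $\nu:\R\to G'$ be a nontrivial one-parameter
subgroup. Let $\A$ be a $G$-arrangement, and write $a_H=(a'_H,a''_H)$. For
every $s\in\R^k$ outside a countable union of affine hyperplanes, there is a
diffeomorphism of $T$, isotopic to the identity, that maps each $H$ onto
\[
 \big\{t:\chi_H(t)=\big(a'_H+\nu(s\cdot a''_H),\,0\big)\big\}.
\]
\end{lemma}

\begin{proof}
Write $T=T'\times V^k$ with $T'=\Hom(\Lambda,G')$. The shear
$(a',a'')\mapsto(a'+\nu(s\cdot a''),a'')$ is an automorphism of $G$. It induces
an automorphism of $T$ that maps $H$ onto $H'_s\times H''$, where
\[
 H'_s=\{t'\in T':\chi_H(t')=a'_H+\nu(s\cdot a''_H)\},\qquad
 H''=\{y\in V^k:\chi_H(y)=a''_H\}.
\]
We claim that, for $s$ outside a countable union of hyperplanes, every
$S\subseteq\A$ satisfies
\begin{equation}\label{eq:sep}
 \bigcap_{H\in S}H'_s\ne\emptyset\quad\Longrightarrow\quad
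 \bigcap_{H\in S}H''\ne\emptyset .
\end{equation}
Suppose the second intersection is empty. The real linear relations among the
$\chi_H$ are spanned by the integral ones, so there are integers $m_H$ with
$\sum_Sm_H\chi_H=0$ and $\alpha:=\sum_Sm_Ha''_H\ne0$. If the first intersection
is nonempty, then $\nu(s\cdot\alpha)=-\sum_Sm_Ha'_H$. Since $\ker\nu$ is
discrete, this leaves countably many values for $s\cdot\alpha$. The claim
follows.

Fix such an $s$. For every $S$ with $\bigcap_SH'_s\ne\emptyset$, including the
empty set, choose $y_S\in\bigcap_SH''$ and put
$U_S=T'\setminus\bigcup_{H\notin S}H'_s$. These open sets cover $T'$. Take a
subordinate smooth partition of unity $(\phi_S)$ and set
$c=\sum_S\phi_Sy_S:T'\to V^k$. If $t'\in H'_s$ and $\phi_S(t')\ne0$, then
$H\in S$. As $H''$ is convex, we get $c(t')\in H''$ for all $t'\in H'_s$. Hence
the diffeomorphism
\[
 (t',y)\mapsto(t',\,y-c(t'))
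\]
maps $H'_s\times H''$ onto $H'_s\times\{y:\chi_H(y)=0\}$. Scaling $s$ and $c$
shows that the shear and this map are both isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Split $\C^*=S^1\times\R$ by $a\mapsto(a/|a|,\log|a|)$, and apply Lemma
\ref{lem:straight} with $\nu(u)=e^{iu}$. The last assertion follows from
Proposition \ref{prop:dD} for $\A^s$.
\end{proof}

\section{A perfect Morse function}\label{sec:morse}

\begin{thm}\label{thm:B}
Let $G$ be a noncompact connected abelian Lie group of dimension $g\geq2$, and
let $\A$ be any $G$-arrangement.
\begin{enumerate}[(i)]
\item There is an exhausting Morse--Bott function on $M(\A)$ whose critical set
consists of $\mu(L)$ copies of the torus $L^c$ for each layer $L$. Each copy
has index $(g-1)\rk L$ and trivial negative bundle.
\item There is a perfect Morse function on $M(\A)$. Hence $M(\A)$ is
diffeomorphic to the interior of a compact handlebody with $b_k(M(\A))$ handles
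of index $k$, for every $k$. In particular, $M(\A)$ is minimal.
\item If $G=\C^*$, both functions can be chosen strictly plurisubharmonic.
\end{enumerate}
\end{thm}

We first define the function, then find its critical points, and finally show
that each of them contributes to cohomology.

\subsection{The function}

If $l\ge2$, we apply Lemma \ref{lem:straight} with $G'=\R\times(\R/\Z)^q$. We
may therefore assume that
\[
 a_H=(r_H,0,c_H)\in\R\times\R^{l-1}\times(\R/\Z)^q\qquad\text{for all }H\in\A.
\]
If $l=1$, and in particular in the toric case, the arrangement is left
untouched. We write $M=M(\A)$ and denote the points of $T$ by
$t=(x,y,\theta)$, with $x\in V$, $y=(y_2,\dots,y_l)\in V^{l-1}$ and
$\theta\in(V/N)^q$. Every layer has the form
\[
 L=X_L\times(X_L^0)^{l-1}\times L^c .
\]

Fix a Euclidean structure on $V$ and a point $x_0$ that is generic for $\A_\R$.
We regard each $\chi_H$ as a vector of $V$, and write $\chi_H\otimes\chi_H$ for
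the operator $v\mapsto\chi_H(v)\chi_H$. Give $T$ and $G$ their flat product
metrics, and let $\rho_H(t)$ be the distance in $G$ from $\chi_H(t)$ to $a_H$.

Put $R=\sum_H|\chi_H|^2$, and choose positive numbers $\sigma,K,\eta$, in this
order, so that:
\begin{itemize}
\item $\sigma<|p_X-p_Y|$ for all distinct flats $X,Y$ of $\A_\R$, and
$\sigma<\operatorname{dist}(p_X,h_H)$ whenever $X\not\subseteq h_H$;
\item for every $S\subseteq\A$, the nonzero eigenvalues of
$K\sum_{H\in S}\chi_H\otimes\chi_H$ exceed $1$;
\item $(2+KR)\eta<\sigma$, and $\eta|\chi_H|<1/2$ for all $H$.
\end{itemize}
The first choice is possible by Lemma \ref{lem:far}(i). For each layer $L$,
consider the compact set
\[
 U_L=\{(x,0,\theta):|x-p_{X_L}|\le\eta,\ \theta\in L^c\}.
\]
These sets are pairwise disjoint, because $2\eta<\sigma$ and because distinct
layers with the same $X_L$ have disjoint compact parts.

\begin{lemma}\label{lem:delta}
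For every sufficiently small $\delta\in(0,1/2)$ the following hold.
\begin{enumerate}[(i)]
\item For every $t\in T$, the members of $S(t)=\{H:\rho_H(t)<\delta\}$ have a
common point at distance less than $\eta$ from $t$.
\item If $H\notin\A_L$, then $\rho_H>\delta$ on $U_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $S\subseteq\A$, the homomorphism $\chi_S=(\chi_H)_{H\in S}:T\to G^S$ is
the product of a linear map and a homomorphism of compact tori. So its image is
closed, and it is open onto its image. If $a_S=(a_H)_{H\in S}$ is not in the
image, then for small $\delta$ we never have $S(t)=S$. If $a_S$ is in the image
and $S(t)=S$, then $\chi_S(t)-a_S$ is an element of the image whose coordinates
have size less than $\delta$. For small $\delta$ it equals $\chi_S(v)$ for some
$v$ at distance less than $\eta$ from $0$, and $t-v$ is the required point.

(ii) By compactness it suffices to show that $H\cap U_L=\emptyset$. If
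$X_L\not\subseteq h_H$, this holds because $\eta<\sigma$. Otherwise $\chi_H$ is
constant on $L^c$, and its value is not $c_H$ because $L\not\subseteq H$.
\end{proof}

Fix such a $\delta$. Let $\kappa:[0,\infty)\to[0,1]$ be smooth, nonincreasing,
equal to $1$ near $0$ and positive exactly on $[0,\delta)$. For $\rho>0$ put
$\psi(\rho)=\int_\rho^\infty\kappa(u)\,du/u$. Then $\psi$ is smooth, convex and
nonnegative. It has negative derivative on $(0,\delta)$, vanishes on
$[\delta,\infty)$, and differs from $-\log\rho$ by a constant near $0$.

\begin{defi}
For $\eps>0$ define $f:M\to\R$ by
\begin{equation}\label{eq:f}
 f(t)=\tfrac12|x-x_0|^2+\tfrac12|y|^2+\eps\sum_{H\in\A}\psi(\rho_H(t)).
\end{equation}
\end{defi}

The function $f$ is smooth and exhausting.

\subsection{Critical tori}

For a layer $L$, consider the function
\[
 \varphi_L(x)=\tfrac12|x-x_0|^2+\eps\sum_{H\in\A_L}\psi\big(|\chi_H(x)-r_H|\big).
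\]
On each chamber $D$ of $\A[L]$ it is exhausting and has positive definite
Hessian. So it has exactly one critical point $x_{L,D}$ in $D$, its minimum.

\begin{lemma}\label{lem:eps}
For all sufficiently small $\eps$, we have $|x_{L,D}-p_{X_L}|\le\eta$ if and
only if $D$ is far.
\end{lemma}

\begin{proof}
For every $x\in D$ we have $\frac12|x_{L,D}-x_0|^2\le\varphi_L(x)$, and the
right side tends to $\frac12|x-x_0|^2$ as $\eps\to0$. Hence $x_{L,D}$ converges
to the point of $\overline D$ nearest to $x_0$. If $D$ is far, this point is
$p_{X_L}$. Otherwise, by Lemma \ref{lem:far}(ii), its distance from $p_{X_L}$
exceeds $\sigma>\eta$.
\end{proof}

From now on $\eps$ is as in this lemma.

\begin{prop}\label{prop:crit}
The function $f$ is Morse--Bott. Its critical manifolds are the tori
\[
 Z_{L,D}=\{x_{L,D}\}\times\{0\}\times L^c,
\]
where $L$ is a layer and $D$ is a far chamber of $\A[L]$. At each point of
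$Z_{L,D}$, the negative space of the Hessian is the subspace
$\{0\}\times\big((X_L^0)^\perp\big)^{g-1}$ of the tangent space $V^g$.
\end{prop}

\begin{proof}
\emph{Step 1: every critical point lies in some $U_L$.}
Let $t=(x,y,\theta)$ be critical and put $S=S(t)$. By Lemma \ref{lem:delta}(i)
we can write $t=t'+v$, where $t'\in\bigcap_{H\in S}H$ and
$v=(v_1,\dots,v_g)\in V^g$ has $|v|<\eta$. Let $L$ be the component of
$\bigcap_{H\in S}H$ through $t'$, and put $X=X_L=\bigcap_{H\in S}h_H$. Since
$\eta|\chi_H|<1/2$, the formula $\rho_H(t'+u)^2=\sum_j\chi_H(u_j)^2$ holds for
all $H\in S$ and $|u|<\eta$. Put
\[
 \lambda_H=-\eps\,\frac{\psi'(\rho_H(t))}{\rho_H(t)},\qquad
 Q=\sum_{H\in\A}\lambda_H\,\chi_H\otimes\chi_H .
\]
We have $\lambda_H>0$ for $H\in S$ and $\lambda_H=0$ otherwise. So $Q$ is
positive semidefinite, with kernel $X^0$ and image $(X^0)^\perp$. The equation
$df(t)=0$ reads
\begin{equation}\label{eq:crit}
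 Qv_1=x-x_0,\qquad Qv_j=y_j\quad(2\le j\le l),\qquad Qv_j=0\quad(j>l).
\end{equation}
The last equations give $v_j\in X^0$ for $j>l$, hence $\theta\in L^c$. The
first shows that $x-x_0$ is orthogonal to $X^0$. So $p_X$ is also the
projection of $x$ on $X$, and $|x-p_X|\le|v_1|<\eta$.

We claim that
\begin{equation}\label{eq:eigen}
 \text{all nonzero eigenvalues of $Q$ exceed $1$.}
\end{equation}
Let $S'=\{H\in S:\lambda_H\ge K\}$ and $Y=\bigcap_{H\in S'}h_H\supseteq X$.
Suppose $Y\ne X$, and project the first equation of \eqref{eq:crit}
orthogonally on $Y^0$. The terms with $H\in S'$ vanish, so the left side has
norm at most $KR\eta$. By Lemma \ref{lem:far}(i), the right side has norm at
least $|p_X-p_Y|-|x-p_X|>\sigma-\eta$. This contradicts the choice of $\eta$,
so $Y=X$. Thus $Q\ge K\sum_{H\in S'}\chi_H\otimes\chi_H$, and both operators
have kernel $X^0$. The choice of $K$ gives \eqref{eq:eigen}.

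For $2\le j\le l$ we have $y_j-v_j\in X^0$, because $t'\in L$. So
\eqref{eq:crit} gives $Qy_j=y_j$, and \eqref{eq:eigen} forces $y_j=0$. Hence
$t\in U_L$.

\smallskip
\emph{Step 2: the critical points in $U_L$.}
Let $L$ be any layer. By Lemma \ref{lem:delta}(ii), a point
$t=(x,0,\theta)\in U_L$ lies in $M$ if and only if $x$ lies in a chamber of
$\A[L]$. In that case, for small $u\in V^g$,
\begin{multline*}
 f(t+u)=\tfrac12|x+u_1-x_0|^2+\tfrac12\sum_{j=2}^l|u_j|^2\\
 +\eps\sum_{H\in\A_L}\psi\Bigg(\Big((\chi_H(x+u_1)-r_H)^2
   +\sum_{j=2}^g\chi_H(u_j)^2\Big)^{1/2}\Bigg).
\end{multline*}
This expression is even in each of $u_2,\dots,u_g$, and equals
$\varphi_L(x+u_1)$ when they all vanish. So $t$ is critical if and only if
$x=x_{L,D}$ for some chamber $D$. By Lemma \ref{lem:eps}, the critical set in
$U_L$ is the union of the $Z_{L,D}$ with $D$ far.

Let $t$ be such a point. Since the sets $U_L$ are disjoint, the layer that
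Step 1 associates with $t$ is $L$. So the operator $Q$ at $t$ has kernel
$X_L^0$ and satisfies \eqref{eq:eigen}. By evenness, the Hessian of $f$ at $t$
is block diagonal, and its blocks are
\[
 \operatorname{Hess}\varphi_L\quad(j=1),\qquad I-Q\quad(2\le j\le l),\qquad
 -Q\quad(j>l).
\]
The first is positive definite. The block $I-Q$ is the identity on $X_L^0$ and
negative definite on $(X_L^0)^\perp$. The block $-Q$ vanishes on $X_L^0$ and is
negative definite on $(X_L^0)^\perp$. Hence the kernel of the Hessian is the
tangent space of $Z_{L,D}$, and its negative space is as stated.
\end{proof}

\subsection{Chamber classes}

For a layer $L$ and a far chamber $D$ of $\A[L]$, put
\[
 W_{L,D}=M\cap\big(D\times(X_L^0)^{l-1}\times L^c\big).
\]
This submanifold is closed in $M$, because
$\partial D\times(X_L^0)^{l-1}\times L^c$ lies in the union of the members of
$\A_L$. Its normal space at every point is
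$\{0\}\times((X_L^0)^\perp)^{g-1}$, which we orient. Given $\xi\in H^k(L^c)$,
we pull $\xi$ back to $W_{L,D}$ and apply the Thom isomorphism to get a class
\[
 [L,D;\xi]\in H^{k+(g-1)\rk L}(M,M\setminus W_{L,D}).
\]
We use the same symbol for its images under restriction.

\begin{prop}\label{prop:basis}
Let $L$ run over the layers, $D$ over the far chambers of $\A[L]$, and $\xi$
over a homogeneous basis of $H^*(L^c)$. Then the classes $[L,D;\xi]$ form a
$\Z$-basis of $H^*(M)$.
\end{prop}

\begin{proof}
Since $\psi\ge0$, at every point of $W_{L,D}$ we have
\begin{equation}\label{eq:above}
 f(x,y,\theta)\ \ge\ \varphi_L(x)+\tfrac12|y|^2\ \ge\ \varphi_L(x_{L,D})=f(Z_{L,D}),
\end{equation}
and the two ends are equal exactly on $Z_{L,D}$.

Let $e_1<\dots<e_m$ be the critical values. For $0\le j<m$ let $M_j$ be a
sublevel set of $f$ just below $e_{j+1}$, and let $M_m$ be one above $e_m$. So
$M_0=\emptyset$, and $M_m$ is a deformation retract of $M$. Proposition
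\ref{prop:MB}(i) and the Thom isomorphism give
\[
 H^*(M_j,M_{j-1})\ \cong\bigoplus_{f(Z)=e_j}H^*(E_Z,\partial E_Z)
 \ \cong\bigoplus_{f(Z)=e_j}H^{*-\operatorname{index}Z}(Z).
\]
Let $Z=Z_{L,D}$ lie at level $e_j$. By \eqref{eq:above}, $W_{L,D}$ misses
$M_{j-1}$, so $[L,D;\xi]$ gives a class in $H^*(M,M_{j-1})$. The disc bundles
at level $e_j$ may be taken inside $\{f\le e_j\}$. Then, again by
\eqref{eq:above}, $W_{L,D}$ meets their union only along $Z$. There it is
transverse to $E_Z$, by Proposition \ref{prop:crit}. So $[L,D;\xi]$ restricts
to $\pm\xi$ in the summand of $Z\cong L^c$, and to zero in the other summands.

Thus the classes at level $e_j$ restrict to a basis of $H^*(M_j,M_{j-1})$. In
particular, the exact sequence of the triple breaks up into short exact
sequences
\[
 0\to H^*(M,M_j)\to H^*(M,M_{j-1})\to H^*(M_j,M_{j-1})\to0 .
\]
We have $H^*(M,M_m)=0$. By descending induction on $j$, the classes at levels
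$e_j,\dots,e_m$ form a basis of $H^*(M,M_{j-1})$. Now take $j=1$.
\end{proof}

With Lemma \ref{lem:far}(iii) we recover the known formula (see
\cite{Loo,DP,LTY})
\begin{equation}\label{eq:poin}
 \sum_kb_k(M)z^k=\sum_L\mu(L)\,z^{(g-1)\rk L}(1+z)^{q(n-\rk L)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (i) is Proposition \ref{prop:crit} together with Lemma \ref{lem:far}(iii).

For (ii), recall that the Morse function $\sum_i\cos2\pi\theta_i$ on
$(\R/\Z)^d$ has $\binom dk$ critical points of index $k$. Use these functions
in Proposition \ref{prop:MB}(ii). The critical points of the perturbed
function, counted by index, are enumerated by the right side of
\eqref{eq:poin}. So this function is perfect, and the remaining assertions are
standard Morse theory.

For (iii), note that $x+i\theta$ is a holomorphic coordinate on $T$ and that
there is no variable $y$. In this coordinate the Levi form of
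$\frac12|x-x_0|^2$ is constant and positive definite. The function
$\psi\circ\rho_H$ is the pullback by $\chi_H$ of a smooth function on
$\C^*\setminus\{a_H\}$ that is harmonic near $a_H$ and vanishes outside a
compact subset of $\C^*$. So its Levi form is bounded on $M$. As $\psi$ does
not depend on $\eps$, the function $f$ is strictly plurisubharmonic for small
$\eps$. This property survives a compactly supported $C^2$-small perturbation.
\end{proof}

Minimality bounds the Betti numbers of a rank one local system by the ordinary
ones. The critical tori give a finer bound.

\begin{cor}
Let $\A$ be a toric arrangement and $\mathcal L$ a rank one local system on
$M(\A)$ over a field. Then
\[
 \dim H_k(M(\A);\mathcal L)\le\sum_{(L,D)}\binom{n-\rk L}{k-\rk L},
\]
where the sum runs only over the critical tori $Z_{L,D}$ on which $\mathcal L$
is trivial.
\end{cor}

\begin{proof}
The left side is at most $\sum_j\dim H_k(M_j,M_{j-1};\mathcal L)$. This equals
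the sum of $\dim H_{k-\rk L}(Z_{L,D};\mathcal L)$ over all critical tori. A
nontrivial rank one local system on a torus has no homology.
\end{proof}

\subsection{Compact groups}

An elementary example shows that Theorem \ref{thm:B} covers every group for
which it could hold.

\begin{prop}
Let $G$ be a connected abelian Lie group of dimension $g\ge2$. All
$G$-arrangements have minimal complement if and only if $G$ is noncompact.
\end{prop}

\begin{proof}
One direction is Theorem \ref{thm:B}. Let $G$ be compact. In $T=G^2$ take
$H_\pm=\{(t,\pm t):t\in G\}$ and $U=H_+\cup H_-$. As $H_+\cap H_-$ is finite
and $g\ge2$, we have $H^g(U)=H^g(H_+)\oplus H^g(H_-)=\Z^2$. A product of $g$ of
the standard generators of $H^1(T)$ restricts to $(0,0)$ or to $(\pm1,\pm1)$,
and both $(1,1)$ and $(1,-1)$ occur. So the cokernel of $H^g(T)\to H^g(U)$ is
$\Z/2$. It embeds in $H^{g+1}(T,U)\cong H_{g-1}(T\setminus U)$. But a minimal
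space has torsion free homology.
\end{proof}

\section{The fundamental group}\label{sec:fg}

Let $\A$ be a toric arrangement. The diffeomorphism of Theorem \ref{thm:A}
identifies its complement and its layers with those of $\A^s$, for a suitable
$s$. We therefore assume that $\A$ is complexified, and use the notation of
Section \ref{ss:cover}. Facets, faces and galleries will be those of $\tA$. The
letters $X,Y$ denote flats of $\A_\R$, which is now a linear arrangement.

Fix a Euclidean structure on $V$ and a point $x_0$ that is generic for $\A_\R$.
Choose the signs of the characters so that $\chi_H(x_0)>0$ for all $H$. Write
$p_H,d_H$ for $p_{h_H},d_{h_H}$, and put
\[
 \Neg(x)=\{H\in\A:\chi_H(x)<0\}\qquad(x\in V).
\]

\begin{rem}\label{rem:neg}
If $H\in\Neg(x)$, the segment from $x_0$ to $x$ crosses $h_H$, so
$d_H<|x-x_0|$. Moving $x$ slightly towards $x_0$ takes it off all the $h_H$ and
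does not change $\Neg(x)$.
\end{rem}

\subsection{Product structure}

The subspace $\Sigma=\{x_0\}\times V$ of $\tM$ is contractible and
$N$-invariant. We use it as a base point, so that every path with both ends on
$\Sigma$ defines an element of $\pi_1(\tM)$. Translation of paths gives an
action of $N$ on this group. For $v\in N$, let $\tau^v\in\pi_1(M(\A))$ be the
class of the loop in the torus $\Sigma/N$ that corresponds to $v$. These
elements split the exact sequence of the covering. As in \cite[\S4.1]{dD12}, we
obtain
\begin{equation}\label{eq:semi}
 \pi_1(M(\A))=\pi_1(\tM)\rtimes N ,
\end{equation}
where conjugation by $\tau^v$ is translation by $v$.

\subsection{Presentation of $\pi_1(\tM)$}

Let $F$ be a facet over $H$. Call $F^-$ and $F^+$ the two chambers adjacent to
$F$, so that $\chi_H$ is larger on $F^+$. Choose $\theta^\pm\in F^\pm$ and $x$
with $\chi_H(x)<0$. The broken line
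\[
 (x_0,\theta^-)\to(x,\theta^-)\to(x,\theta^+)\to(x_0,\theta^+)
\]
lies in $\tM$ and defines a meridian $\beta_F\in\pi_1(\tM)$. The choices form a
convex set, so $\beta_F$ does not depend on them. In particular
$\tau^v\beta_F\tau^{-v}=\beta_{F+v}$.

A \emph{gallery} is a finite sequence of chambers in which consecutive terms
are adjacent along a facet. A gallery of minimal length crosses exactly the
hyperplanes that separate its ends.

\begin{defi}
A \emph{labelling} is a family $w=(w_F)$ of elements of a group, indexed by the
facets. For $x\in V$ and a gallery $c$, let $\omega_x(c)$ be the product of the
$w_F^{\pm1}$, in the order of crossing, over those facets $F$ crossed by $c$
that lie over a member of $\Neg(x)$. The exponent is $+1$ for a crossing from
$F^-$ to $F^+$, and $-1$ otherwise.

The labelling is \emph{exact at $x$} if $\omega_x(c)=1$ for all closed
galleries $c$. In this case $\omega_x(c)$ depends only on the ends $C,C'$ of
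$c$, and we denote it by $\omega_x(C,C')$.
\end{defi}

For a face $P$ of codimension two, let $c_P$ be a closed gallery that goes once
around $P$. The dual complex of $\tA$ is simply connected, so $w$ is exact at
$x$ if and only if $\omega_x(c_P)=1$ for all $P$. If $P$ lies over $L$, then
$\omega_x(c_P)$ depends on $x$ only through $\Neg(x)\cap\A_L$.

The next statement is a form of the presentations of Randell \cite{Ran82} and
Salvetti \cite{Sal}.

\begin{lemma}\label{lem:upstairs}
The group $\pi_1(\tM)$ is generated by the $\beta_F$. Defining relations are
given by the condition that the labelling $(\beta_F)$ is exact at every
$x\in V$.
\end{lemma}

\begin{proof}
In the complex of Proposition \ref{prop:sal}, collapse the contractible
subcomplex $\mathcal S_{x_0}$. This leaves one vertex and, over each facet $F$,
the edge $(F,\{\chi_H<0\})$, where $F$ lies over $H$. Moving the first
coordinate linearly to $x_0$ pushes $\mathcal S_{x_0}$ into $\Sigma$ within
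$\tM$, so this edge, oriented from $F^-$ to $F^+$, represents $\beta_F$. A
$2$-cell $(P,D)$ is attached along the copy of $c_P$ in $\mathcal S_x$, for a
general $x\in D$. It therefore gives the relation $\omega_x(c_P)=1$. By Remark
\ref{rem:neg}, points $x$ lying on some $h_H$ give no further relations.
\end{proof}

Two lemmas on arbitrary labellings will do most of the work. The first compares
the labels of facets on one hyperplane. We call a hyperplane of $\tA$
\emph{parallel to $X$} if its direction contains $X$.

\begin{lemma}\label{lem:slide}
Let $w$ be exact at $p_X$ and at $x$. Suppose that $\Neg(x)$ and $\Neg(p_X)$
differ only by members $H'$ with $X\subseteq h_{H'}$. Let $F,F'$ be facets on
the same hyperplane, over some $H\in\Neg(x)$ with $X\subseteq h_H$. If no
hyperplane parallel to $X$ separates $F^-$ from $F'^-$, then
\[
 w_F=u\,w_{F'}\,u^{-1},\qquad\text{where }u=\omega_{p_X}(F^-,F'^-).
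\]
\end{lemma}

\begin{proof}
Since $H\notin\Neg(p_X)$, we also have $u=\omega_{p_X}(F^+,F'^+)$. The same
hyperplanes separate $F^+$ from $F'^+$ as separate $F^-$ from $F'^-$, and none
of them is parallel to $X$. Computing with minimal galleries, we find
$\omega_x(F^-,F'^-)=\omega_x(F^+,F'^+)=u$. Hence
$w_Fu=\omega_x(F^-,F'^+)=uw_{F'}$.
\end{proof}

By Lemma \ref{lem:far}(i), the hypothesis comparing $\Neg(x)$ with $\Neg(p_X)$
holds for all $x$ close to $p_X$.

Now let $P$ be a face of codimension two over $L$, and put $m=|\A_L|$. Exactly
one chamber adjacent to $P$ lies on the side of every hyperplane through $P$
where the corresponding $\chi_H$ is smaller. A \emph{positive gallery at $P$}
is one of the two minimal galleries from this chamber to the opposite one.

\begin{lemma}\label{lem:local}
Let $F_1,\dots,F_m$ be the facets crossed, in this order, by a positive gallery
at $P$. Suppose that $\omega_x(c_P)=1$ whenever $x$ lies in a chamber of
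$\A[L]$ that is not far. Then $\omega_x(c_P)=1$ for all $x\in V$ if and only if
$w_{F_1}\cdots w_{F_m}$ commutes with every $w_{F_i}$.
\end{lemma}

\begin{proof}
Number $\A_L=\{H_1,\dots,H_m\}$ so that $F_i$ lies over $H_i$. Put
$a_i=w_{F_i}$, and let $a'_i$ be the label of the other facet at $P$ over
$H_i$. As $x$ goes around the $2m$ chambers of $\A[L]$, starting from that of
$x_0$, the set $I=\{i:H_i\in\Neg(x)\}$ runs through
\[
 \emptyset,\ [1,1],\ [1,2],\ \dots,\ [1,m],\ [2,m],\ \dots,\ [m,m].
\]
The relation $\omega_x(c_P)=1$ compares the two positive galleries. For
$I=[i,j]$ it reads $a_i\cdots a_j=a'_j\cdots a'_i$.

Put $z=a_1\cdots a_m$ and $e_i=(a_1\cdots a_i)(a_1\cdots a_{i-1})^{-1}$.
Solving the relations one after the other, we see that for $0\le k\le m$:
\begin{align*}
 \text{the relations for }[1,i],\ i\le k,\text{ hold}
   &\iff a'_i=e_i\ \text{ for all }i\le k,\\
 \text{the relations for }[i,m],\ i>k,\text{ hold}
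   &\iff a'_i=z^{-1}e_iz\ \text{ for all }i>k.
\end{align*}
By Lemma \ref{lem:far}, the chambers that are not far are those meeting the
open half-space $\{\ell_{X_L}<0\}$. They are consecutive, there are $m+1$ of
them, and one contains $x_0$. So the hypothesis says that both displayed lines
hold for one value of $k$. All the relations hold if and only if
$a'_i=e_i=z^{-1}e_iz$ for all $i$. Under the hypothesis, this means that $z$
commutes with every $e_i$. Finally, the $e_i$ generate the same subgroup as the
$a_i$.
\end{proof}

\subsection{Generators}

For each $H\in\A$ choose one facet $F_H$ over $H$. Let $\Gamma$ be the free
product of $N$, whose elements we write as $\tau^v$, and of the free group on
symbols $\gamma_H$, $H\in\A$. Let $\tau_1,\dots,\tau_n$ correspond to a basis
of $N$. Define
\[
 \Phi:\Gamma\to\pi_1(M(\A)),\qquad \tau^v\mapsto\tau^v,\quad\gamma_H\mapsto\beta_{F_H}.
\]

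\begin{defi}\label{def:words}
We define a labelling $w$ in $\Gamma$ by induction on $d_H$. For a facet $F$
over $H$, choose $v\in N$ such that $F$ and $F_H+v$ lie on the same hyperplane,
and a gallery $c$ from $F^-$ to $F_H^-+v$. Put
\[
 w_F=\big(\omega_{p_H}(c)\,\tau^v\big)\ \gamma_H\ \big(\omega_{p_H}(c)\,\tau^v\big)^{-1}.
\]
For $F=F_H$ we take $v=0$ and the trivial gallery, so that $w_{F_H}=\gamma_H$.
\end{defi}

The induction is legitimate: by Remark \ref{rem:neg}, $\omega_{p_H}(c)$ only
involves facets over members $H'$ with $d_{H'}<d_H$.

\begin{lemma}\label{lem:gen}
If $F$ and $F_H+v$ lie on the same hyperplane, then in $\pi_1(M(\A))$
\begin{equation}\label{eq:beta}
 \beta_F=u\,\beta_{F_H}\,u^{-1},\qquad u=\omega_{p_H}(F^-,F_H^-+v)\,\tau^v,
\end{equation}
where $\omega$ is computed with the labelling $(\beta_F)$. Consequently,
$\Phi(w_F)=\beta_F$ for every facet $F$.
\end{lemma}

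\begin{proof}
Apply Lemma \ref{lem:slide} with $X=h_H$, with $F'=F_H+v$, and with $x$ close
to $p_H$ on the negative side of $h_H$. Since
$\beta_{F'}=\tau^v\beta_{F_H}\tau^{-v}$, this gives \eqref{eq:beta}. The last
assertion follows by induction on $d_H$.
\end{proof}

\subsection{Relations}

\begin{defi}\label{def:rel}
For $H\in\A$, choose a basis of the lattice $N_H=N\cap h_H$. For each $v$ in
this basis, choose a gallery $c_v$ from $F_H^-$ to $F_H^-+v$. The $n-1$
relations of $H$ are
\[
 R_H:\qquad\big[\gamma_H,\ \omega_{p_H}(c_v)\,\tau^v\big]=1 .
\]
For a layer $L$ of rank two, choose one face $P_L$ of codimension two over $L$
and a positive gallery at $P_L$, crossing $F_1,\dots,F_m$. The $m-1$ relations
of $L$ are
\[
 R_L:\qquad\big[w_{F_1}\cdots w_{F_m},\ w_{F_i}\big]=1,\qquad i=1,\dots,m-1 .
\]
Let $\Pi$ be the quotient of $\Gamma$ by all the relations $R_H$ and $R_L$.
\end{defi}

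Note that $R_L$ implies the same relation for $i=m$. By \eqref{eq:beta} with
$F=F_H$, the homomorphism $\Phi$ respects $R_H$. By Lemmas \ref{lem:upstairs}
and \ref{lem:local}, it respects $R_L$. So $\Phi$ factors through $\Pi$. The
main point is that these few relations imply all the others.

\begin{prop}\label{prop:exact}
In $\Pi$, the labelling $w$ is exact at every $x\in V$, and
$\tau^vw_F\tau^{-v}=w_{F+v}$ for all facets $F$ and all $v\in N$.
\end{prop}

\begin{proof}
For $r\in[0,\infty]$ consider the following statements about $\Pi$.
\begin{itemize}
\item[$(\mathrm a_r)$] $\tau^vw_F\tau^{-v}=w_{F+v}$ for all $v\in N$ and all
facets $F$ over members $H$ with $d_H<r$.
\item[$(\mathrm b_r)$] $w$ is exact at every $x$ with $|x-x_0|\le r$.
\end{itemize}
Both are trivial for $r=d_V=0$. Assume them for $r=d_X$, and let $r'$ be the
next larger number of the form $d_Y$, or $\infty$ if there is none. It suffices
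to prove them for $r'$.

Write $\omega=\omega_{p_X}$. By $(\mathrm b_r)$, the elements $\omega(C,C')$
are defined. By $(\mathrm a_r)$ and Remark \ref{rem:neg}, they satisfy
\begin{equation}\label{eq:equiv}
 \tau^v\,\omega(C,C')\,\tau^{-v}=\omega(C+v,C'+v).
\end{equation}

\emph{Proof of $(\mathrm a_{r'})$.}
The only new cases are the $H$ with $h_H=X$. Fix such an $H$. Whenever $F$ and
$F_H+v$ lie on the same hyperplane, put $u(F,v)=\omega(F^-,F_H^-+v)\tau^v$.
From \eqref{eq:equiv} we get, for $v'\in N_H$ and $v''\in N$,
\[
 u(F,v+v')=u(F,v)\,u(F_H,v'),\qquad \tau^{v''}u(F,v)=u(F+v'',v+v'').
\]
By the first identity, $v'\mapsto u(F_H,v')$ is a homomorphism $N_H\to\Pi$. By
$R_H$, its image commutes with $\gamma_H$. Hence
$w_F=u(F,v)\gamma_Hu(F,v)^{-1}$ for \emph{every} admissible $v$, and not only
for the one chosen in Definition \ref{def:words}. The second identity now gives
$(\mathrm a_{r'})$. We also obtain, for facets $F,F'$ on the same hyperplane
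over $H$,
\begin{equation}\label{eq:transport}
 w_F=\omega(F^-,F'^-)\,w_{F'}\,\omega(F^-,F'^-)^{-1}.
\end{equation}

\emph{Proof of $(\mathrm b_{r'})$.}
By Remark \ref{rem:neg} we may assume that $|x-x_0|<r'$ and that $x$ lies on no
$h_H$. Let $P$ be a face of codimension two over $L$; we must show that
$\omega_x(c_P)=1$. This element depends only on the chamber $D$ of $\A[L]$ that
contains $x$. By Lemma \ref{lem:far}(ii), the point of $\overline D$ nearest to
$x_0$ is $p_Y$ for a flat $Y$ of $\A[L]$. We have $d_Y<r'$, hence $d_Y\le r$.
If $d_Y<r$ or $Y=V$, then $D$ contains a point at distance at most $r$ from
$x_0$, and $(\mathrm b_r)$ applies. Otherwise $Y=X$, and $X$ has codimension
one or two.

\emph{Case 1: $X=h_H$ with $H\in\A_L$.}
The point $p_X$ lies in $\overline D$ and on no other hyperplane of $\A[L]$. So
$\Neg(x)\cap\A_L$ and $\Neg(p_X)\cap\A_L$ differ at most by $H$. If they agree,
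$(\mathrm b_r)$ applies. If not, let $F,F'$ be the two facets at $P$ over $H$,
and let $c_P$ begin by crossing $F$ from $F^-$ to $F^+$. Then
\[
 \omega_x(c_P)=w_F\;\omega(F^+,F'^+)\;w_{F'}^{-1}\;\omega(F'^-,F^-).
\]
Since $H\notin\Neg(p_X)$, we have $\omega(F^+,F'^+)=\omega(F^-,F'^-)$. So the
product is $1$ by \eqref{eq:transport}.

\emph{Case 2: $X=X_L$.}
Every chamber of $\A[L]$ that is not far contains points at distance less than
$r$ from $x_0$. So the hypothesis of Lemma \ref{lem:local} holds at $P$.

Choose $v\in N$ such that $P'=P_L+v$ and $P$ span the same flat $E$ of $\tA$.
Translate the chosen positive gallery at $P_L$ by $v$. Let $F'_1,\dots,F'_m$ be
the facets it crosses, lying over $H_1,\dots,H_m$. Since $d_{H_i}<r$, it
follows from $R_L$ and $(\mathrm a_r)$ that $w_{F'_1}\cdots w_{F'_m}$ commutes
with every $w_{F'_i}$.

Let $F_i$ be the facet at $P$ that lies in the same half-hyperplane bounded by
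$E$ as $F'_i$. Then $F_1,\dots,F_m$ are the facets crossed by a positive
gallery at $P$. A hyperplane parallel to $X$ either contains $E$ or is disjoint
from $E$, and in neither case does it separate $F_i^-$ from $F_i'^-$.

Take a point close to $p_X$ on the open segment from $p_X$ to $p_{H_i}$, and
push it slightly to the negative side of $h_{H_i}$. We get a point $x_i$ close
to $p_X$ with $|x_i-x_0|<r$ and $H_i\in\Neg(x_i)$. By $(\mathrm b_r)$, Lemma
\ref{lem:slide} applies at $x_i$ and gives
\[
 w_{F_i}=u_i\,w_{F'_i}\,u_i^{-1},\qquad u_i=\omega(F_i^-,F_i'^-).
\]
No member of $\A_L$ lies in $\Neg(p_X)$, so $u_i$ does not depend on $i$. Hence
$w_{F_1}\cdots w_{F_m}$ commutes with every $w_{F_i}$, and Lemma
\ref{lem:local} gives $\omega_x(c_P)=1$.
\end{proof}

\subsection{Presentation}

One more lemma is needed to see that the number of relations is optimal.

\begin{lemma}\label{lem:hur}
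The natural map $H_2(M(\A))\to H_2(\pi_1(M(\A)))$ is an isomorphism.
\end{lemma}

\begin{proof}
By Hopf's theorem the map is onto, and its kernel is the image of
$\pi_2(M(\A))$. Since $H_2(M(\A))$ is free, it suffices to show that the
classes $[L,D;\xi]$ of degree two in Proposition \ref{prop:basis} vanish on
spheres.

If $\xi$ has positive degree, it is the restriction of a class on $V/N$. Then
$[L,D;\xi]$ is, up to sign, the product of $[L,D;1]$ and the pullback of that
class, which is zero on a $2$-sphere.

It remains to treat $\rk L=2$ and $\xi=1$. Lift the sphere to $\tM$. The value
of $[L,D;1]$ on it is the sum of its intersection numbers with the manifolds
$D\times E$, where $E$ runs over the flats of $\tA$ over $L$. Only finitely
many of these meet the sphere. Now $D\times E$ is a closed submanifold of
$M(\tA_E)\supseteq\tM$, where $\tA_E$ consists of the hyperplanes containing
$E$. The space $M(\tA_E)$ is the product of $\C^{n-2}$, $\C^*$ and a finitely
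punctured complex line, so it is aspherical. Hence all these intersection
numbers vanish.
\end{proof}

\begin{thm}\label{thm:C}
Let $\A$ be any toric arrangement. If it is not complexified, form the words
and relations of Definitions \ref{def:words} and \ref{def:rel} for $\A^s$, with
$s$ as in Theorem \ref{thm:A}. Then
\[
 \pi_1(M(\A))\cong\big\langle\,\tau_1,\dots,\tau_n;\ \gamma_H\ (H\in\A)\ \big|\
 [\tau_i,\tau_j]\ (i<j);\ \ R_H\ (H\in\A);\ \ R_L\ (\rk L=2)\,\big\rangle .
\]
All relators are commutators. The numbers of generators and of relations are
\[
 b_1=n+|\A|\qquad\text{and}\qquad
 b_2=\binom n2+(n-1)|\A|+\sum_{\rk L=2}\big(|\A_L|-1\big),
\]
the first two Betti numbers of $M(\A)$. No presentation of $\pi_1(M(\A))$ has
fewer generators or fewer relations.
\end{thm}

\begin{proof}
The presented group is $\Pi$. By \eqref{eq:semi}, Lemma \ref{lem:upstairs} and
Proposition \ref{prop:exact}, the assignments $\tau^v\mapsto\tau^v$ and
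$\beta_F\mapsto w_F$ define a homomorphism $\pi_1(M(\A))\to\Pi$. Since
$w_{F_H}=\gamma_H$ and $\Phi(w_F)=\beta_F$, it is inverse to the homomorphism
induced by $\Phi$.

The two counts agree with the Betti numbers by \eqref{eq:poin}. Any generating
set has at least $b_1$ elements. The second homology of the $2$-complex of any
presentation surjects onto $H_2(\pi_1(M(\A)))$, which has rank $b_2$ by Lemma
\ref{lem:hur}. So any presentation has at least $b_2$ relations.
\end{proof}

In both examples below, $V=\R^2$ has the standard metric and $x_0=(2,1)$.

\begin{ex}
Let $H_1=\{t_1t_2=1\}$ and $H_2=\{t_1t_2^{-1}=1\}$, the arrangement pictured in
\cite{dD12}. The characters are orthogonal, so $\Neg(p_{H_i})=\emptyset$.
Choose $F_{H_i}$ on the line $\chi_{H_i}=0$. Then every facet on the line
$\chi_{H_i}=k$ can be labelled $\tau_1^k\gamma_i\tau_1^{-k}$. There are two
layers of rank two, and the relators are
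\[
 [\tau_1,\tau_2],\quad[\gamma_1,\tau_1\tau_2^{-1}],\quad[\gamma_2,\tau_1\tau_2],
 \quad[\gamma_1,\gamma_2],\quad[\tau_1\gamma_1\tau_1^{-1},\gamma_2].
\]
\end{ex}

\begin{ex}
Let $H_1=\{t_1=1\}$, $H_2=\{t_2=1\}$ and $H_3=\{t_1t_2=1\}$. Now
$\Neg(p_{H_1})=\Neg(p_{H_2})=\emptyset$, while $\Neg(p_{H_3})=\{H_2\}$. Take as
base facets those crossed by the positive gallery at the origin that passes
through the fourth quadrant. The relators are
\[
 [\tau_1,\tau_2],\quad[\gamma_1,\tau_2],\quad[\gamma_2,\tau_1],\quad
 [\gamma_3,\gamma_2\tau_1^{-1}\tau_2],\quad
 [\gamma_1\gamma_3\gamma_2,\gamma_1],\quad[\gamma_1\gamma_3\gamma_2,\gamma_3].
\]
\end{ex}

\begin{rem}
Each layer contributes to Theorem \ref{thm:C} exactly as many generators and
relations as it contributes handles of index one and two to Theorem
\ref{thm:B}. We do not compute the attaching maps of the handles of higher
index, and we leave their explicit description open.
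\end{rem}

\end{document}
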